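\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\e{\mathbf{e}}
\def\Jac{\mathrm{Jac}}

\begin{document}

\title[The cube recurrence and pure spinors]{The multidimensional cube recurrence and invariants of pure spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henriques and Speyer identified the variety of solutions of the multidimensional cube recurrence on a box with sides of length one, and asked what this variety is for other side lengths. We answer their question: it is a moduli space of pure spinors on a direct sum of flagged vector spaces. The corresponding ring of invariants is an intersection of Laurent polynomial rings which can be read off from any rhombus tiling. It is factorial and Gorenstein, and it degenerates to an affine semigroup algebra of interlacing patterns. We also trace the inequalities propagated by the tropical cube recurrence to a character of a unipotent group.
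\end{abstract}

\maketitle

\tableofcontents

\noindent
Keywords: cube recurrence, pure spinors, Laurent phenomenon, toric degeneration, invariant theory

\section{Introduction}

The Pl\"ucker relations imply that the determinants attached to a configuration of flags in $\C^m$ satisfy the octahedron recurrence, and Fock and Goncharov \cite[Section 9]{FG} showed that these determinants are coordinates on the space of configurations. This places the recurrence inside the invariant theory of $\mathrm{SL}_m(\C)$, where its tropical form is known to propagate the hive inequalities \cite{KTW}. Henriques and Speyer \cite{HS} found that the multidimensional cube recurrence has the same formal features. Its solutions are Laurent polynomials in the initial data, and its tropical form propagates a system of inequalities. They posed the problem of recognizing its variety of solutions \cite[Section 1.1]{HS}, and noted that they had no explanation for the inequalities. We solve this problem and give such an explanation. The answer is obtained from the construction of Fock and Goncharov by putting a pure spinor in the place of the determinant.

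Fix positive integers $A=(a_1,\ldots,a_n)$ with $n\geq 2$, and let $N=\sum a_s$. Let $\Pi=\prod_s\{0,\ldots,a_s\}\subset\Z^n$, and let $\e_1,\ldots,\e_n$ be the standard basis of $\Z^n$. The cube recurrence is the following system of equations in variables $x_I$, $I\in\Pi$:
\begin{equation}\label{cube}
x_{I+\e_r+\e_t}x_{I+\e_s}=x_Ix_{I+\e_r+\e_s+\e_t}+x_{I+\e_r+\e_s}x_{I+\e_t}+x_{I+\e_s+\e_t}x_{I+\e_r},\qquad r<s<t.
\end{equation}
We let $Y^\circ(A)\subset(\C^*)^\Pi$ be the set of solutions. The torus $(\C^*)^2$ acts on it by scaling the variables with $\sum I_s$ even and those with $\sum I_s$ odd. The quotient $X^\circ(A)$ lies in a product of two projective spaces, and its closure $X(A)$ is the variety in question.

Let $V=V_1\oplus\cdots\oplus V_n$ with $\dim V_s=a_s$. We let $\cS\subset\bigwedge V^*$ be the closure of the set of forms
\begin{equation}\label{pure}
\psi=\kappa\,\epsilon\big(\exp(\beta)\wedge(1+\theta)\big),\qquad \kappa\in\C^*,\quad\beta\in{\textstyle\bigwedge^2}V^*,\quad\theta\in V^*,
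\end{equation}
where $\epsilon$ changes the sign of the components of degree $3$ modulo $4$. Apart from this sign, $\cS$ is the classical cone of pure spinors, and we use that name for its points. A decorated flag in $V_s$ is a complete flag $E_{s,\bullet}$ with non-zero vectors $f_{s,i}\in\bigwedge^iE_{s,i}$, where $f_{s,0}=1$. The group $\prod\mathrm{GL}(V_s)$ is transitive on $n$-tuples of decorated flags, and the stabilizer is a maximal unipotent subgroup $U=\prod U_s$. The ring of invariants of a pure spinor and $n$ decorated flags is therefore
\begin{equation}
R(A)=\C[\cS]^U.
\end{equation}
Its simplest members are the functions
\begin{equation}\label{coords}
x_I=\psi(f_{1,I_1}\wedge\cdots\wedge f_{n,I_n}),\qquad I\in\Pi.
\end{equation}
Let $\cS^\circ\subset\cS$ be the locus where none of them vanishes.

\begin{theorem}\label{main}
The group $U$ acts freely on $\cS^\circ$, and the functions \eqref{coords} define an isomorphism $\cS^\circ/U\cong Y^\circ(A)$. The quotient of $\C[x_I^{\pm1}\mid I\in\Pi]$ by the equations \eqref{cube} is the domain $R(A)[\prod_I x_I^{-1}]$. In particular, $X^\circ(A)$ is the quotient by $U$ of an open subset of the Grassmannian $\mathrm{IG}(N-1,2N)$ of isotropic $(N-1)$-planes in the quadratic space $V\oplus V^*$, and $X(A)$ is the closure of the image of this Grassmannian under projection to the $U$-invariant spinor coordinates.
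\end{theorem}

The whole ring $R(A)$ can also be recovered from the recurrence. Initial data for \eqref{cube} live on the vertices of a rhombus tiling $T$ of a $2n$-gon with sides $a_1,\ldots,a_n,a_1,\ldots,a_n$ (see Section \ref{tilings}). For an interior vertex $I$ of $T$ we set
\begin{equation}\label{exchange}
F_I=\Big(\prod_{J\sim I}x_J\Big)\sum_{(I,J,O,J')}\frac{x_O}{x_Jx_{J'}},\qquad x_I'=\frac{F_I}{x_I}.
\end{equation}
The product is over the neighbors of $I$ in $T$. The sum is over the rhombi at $I$, with $O$ the vertex opposite to $I$. Let $L_T$ be the ring of expressions which are polynomial in the boundary variables of $T$ and Laurent polynomial in its interior variables. Let $L_{T,I}$ be the ring defined in the same way with $x_I'$ in place of $x_I$.

\begin{theorem}\label{ring}
The following hold for every $A$.
\begin{enumerate}
\item For every tiling $T$ we have $R(A)=L_T\cap\bigcap_IL_{T,I}$, where $I$ runs over the interior vertices of $T$.
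\item The algebra $R(A)$ is finitely generated, factorial and Gorenstein, with $a$-invariant $-2N$. Two successive flat degenerations take it to a normal affine semigroup algebra.
\item The $x_I$ generate $R(A)$ if and only if at most one $a_s$ exceeds $1$. In this case $R(A)$ is the bihomogeneous coordinate ring of $X(A)$, and it is Koszul.
\end{enumerate}
\end{theorem}

Part (1) extends the Laurent theorem of \cite{HS} from the $x_I$ to all invariants, and supplies its converse. The $F_I$ are exchange polynomials of the kind which Lam and Pylyavskyy \cite{LP} attach to wiring diagrams. The upper Laurent phenomenon algebra of a seed is the intersection of the Laurent rings of that seed and its neighbors \cite[Theorem 1.3]{Fei1}, so (1) says that $R(A)$ is an upper Laurent phenomenon algebra. Part (3) shows when $X(A)$ sees all of the invariants.

For $n=3$ the recurrence is due to Propp. Fomin and Zelevinsky \cite{FZ} proved its Laurent property, and Carroll and Speyer \cite{CS} described the Laurent polynomials. Henriques and Speyer proved that $Y^\circ(A)$ is always irreducible, and that $X(1,\ldots,1)\cong\mathrm{IG}(n-1,2n)$ \cite[Theorems 1 and 2]{HS}, so the link with spinors is theirs. Recently Fei \cite{Fei2} has used mutation charts to realize the product of a torus with an open subset of the spinor cone as the mirror to three-point conformal blocks. These identifications concern the cone $\cS$ itself, which is the case of trivial $U$, and we make no claim of priority in that case.

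\subsection{Methods and outline of the paper}

In Section \ref{spinors} we derive \eqref{cube} from an identity among Pfaffians, and we show that $U$ acts freely in codimension one. In Section \ref{tilings} we reconstruct a pure spinor from the variables of one special tiling. A count of degrees then determines the Jacobian of the variables of every tiling, and this proves Theorem \ref{main} and Theorem \ref{ring}(1). This use of the Jacobian follows Fei \cite[Theorem 3.2]{Fei2}.

In Section \ref{patterns} we combine Popov's contraction \cite{Po} with a SAGBI degeneration, in the manner of \cite{HJLTW}. The result is a semigroup of interlacing patterns with a bound on the largest entry, and the rest of Theorem \ref{ring} follows. Section \ref{walls} gives two descriptions of the inequalities of Henriques and Speyer. They are the tropicalization of a character of $U$ (Theorem \ref{potential}), and they cut out the tropical solutions on $\{0,1\}^N$ which are fixed by a Young subgroup (Theorem \ref{symmetric}).

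\section{Pure spinors and the cube relations}\label{spinors}

We recall the facts about pure spinors that we need, and then we introduce the action of $U$. For background we refer the reader to \cite{Ch}.

\subsection{Pfaffians}

Divide $[N]=\{1,\ldots,N\}$ into consecutive blocks $B_1<\cdots<B_n$ of sizes $a_1,\ldots,a_n$. Choose a basis $v_1,\ldots,v_N$ of $V$ such that the $v_k$ with $k\in B_s$ span $V_s$. For $S\subset[N]$ let $v_S$ be the increasing wedge product of the $v_k$, $k\in S$, and put $x_S=\psi(v_S)$.

The forms $\beta$ and $\theta$ in \eqref{pure} make up a skew-symmetric matrix $M=(m_{kl})$ indexed by $1<\cdots<N<\infty$, with $\theta$ as its last column. Let $p_S$ be the Pfaffian of the principal submatrix on $S$ or on $S\cup\{\infty\}$, whichever has even size. Then
\begin{equation}
x_S=\kappa\,\epsilon_{|S|}\,p_S,
\end{equation}
where $\epsilon_m=-1$ if $m\equiv3\pmod 4$ and $\epsilon_m=1$ otherwise. Any four consecutive $\epsilon_m$ have product $-1$.

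Thus $\cS$ is the cone over the spinor variety of $\mathrm{Spin}_{2N+2}(\C)$ in its half-spin embedding. It spans $\bigwedge V^*$, it is smooth away from $0$, and $(\kappa,M)$ are coordinates on the open set $x_\emptyset\neq0$. The ring $\C[\cS]$ is factorial \cite{VP}. The $x_S$ have degree $1$, so they are pairwise non-associate primes. The canonical bundle of the spinor variety is $\mathcal{O}(-2N)$, so $\cS\setminus\{0\}$ carries a nowhere vanishing top form $\omega$ which is homogeneous of degree $2N$.

When the even and odd parts of $\psi\in\cS$ are both non-zero, they represent two maximal isotropic subspaces of $V\oplus V^*$ meeting in dimension $N-1$. This identifies the quotient of that locus by $(\C^*)^2$ with $\mathrm{IG}(N-1,2N)$.

For sets $P,Q$ of odd size with symmetric difference $\{k_1<\cdots<k_r\}$, Pfaffians satisfy $\sum_i(-1)^i\mathrm{Pf}(M_{P\triangle k_i})\mathrm{Pf}(M_{Q\triangle k_i})=0$, see \cite{DW}. We take the symmetric difference to be $\{j<k<l<\infty\}$ and abbreviate $S\triangle\{j,k\}$ to $Sjk$. This gives, for every $S\subset[N]$,
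\begin{equation}\label{wick}
p_Sp_{Sjkl}-p_{Sjk}p_{Sl}+p_{Sjl}p_{Sk}-p_{Skl}p_{Sj}=0.
\end{equation}
Suppose that $j,k,l\notin S$. Since $\epsilon_m\epsilon_{m+3}=-\epsilon_{m+1}\epsilon_{m+2}$, we obtain
\begin{equation}\label{boolean}
x_{Sjl}x_{Sk}=x_Sx_{Sjkl}+x_{Sjk}x_{Sl}+x_{Skl}x_{Sj}.
\end{equation}

\subsection{Unipotent invariants}

We use the decorated flags defined by the basis, so $U$ consists of the block diagonal, upper unitriangular matrices. For $I\in\Pi$ let $S(I)$ consist of the first $I_s$ elements of each block $B_s$. Then $x_I=x_{S(I)}$, and \eqref{boolean} shows that these functions satisfy \eqref{cube}. They span the degree $1$ part of $R(A)$, because $\bigwedge V=\bigotimes_s\bigwedge V_s$.

The group $U$ is connected and has no non-trivial homomorphism to $\C^*$, so it fixes every prime factor of an invariant. It follows that $R(A)$ is factorial, and that its primes remain prime in $\C[\cS]$.

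For $l\in B_s$ we write $\langle l\rangle=\{k\in B_s\mid k\leq l\}$. A \emph{side in direction $s$} is the set of $a_s+1$ points of $\Pi$ obtained by fixing each coordinate $I_t$, $t\neq s$, to be $0$ or $a_t$.

\begin{lemma}\label{free}
Let $\psi\in\cS$. Suppose that for each $s$ there is a side in direction $s$ on which no $x_I(\psi)$ vanishes. Then $\psi$ has trivial stabilizer in $U$. In particular $U$ acts freely outside a closed subset of $\cS$ of codimension at least $2$.
\end{lemma}

\begin{proof}
As $U$ is unipotent, it is enough to show that no non-zero $\xi\in\mathrm{Lie}(U)$ kills $\psi$. Write $\xi v_l=\sum_{k<l}c_{kl}v_k$. Choose $k$ for which some $c_{kl}$ is non-zero, and take the least such $l$. Then $k$ and $l$ lie in one block $B_s$. Let $S$ be the union of $\langle l\rangle\setminus\{k\}$ and the blocks $B_t$, $t \neq s$, with $I_t=a_t$ on the given side in direction $s$. The only substitutions which survive in $\xi v_S$ are those which introduce $v_k$. By the minimality of $l$ we get $\xi v_S=\pm c_{kl}v_{S(I)}$ for a point $I$ on that side, so $\psi(\xi v_S)\neq0$.

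Since $n\geq2$ there are two disjoint sides in each direction. At a point with non-trivial stabilizer, two different primes $x_I$ must therefore vanish.
\end{proof}

\section{Tilings and the Laurent phenomenon}\label{tilings}

We now relate $R(A)$ to rhombus tilings. Project the box $\prod[0,a_s]$ to the plane by sending $\e_1,\ldots,\e_n$ to unit vectors with increasing arguments in $(0,\pi)$. The image is a $2n$-gon. A \emph{tiling} is a union of unit squares of the cubical subdivision of the box which projects homeomorphically onto this polygon. We write $I\in T$ when $I$ is a vertex of $T$, and $x_T$ for the list of the corresponding variables.

A flip replaces three faces of a unit cube with the other three. It exchanges the two variables on the left side of an equation \eqref{cube}. We use two facts from \cite[Theorem 2.2 and Lemma 3.1]{HS}: any two tilings are connected by flips, and every point of $\Pi$ is a vertex of some tiling. Both are trivial for $n=2$. Every tiling has $2N$ boundary vertices, and its total number of vertices is
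\begin{equation}
d=1+N+\sum_{s<t}a_sa_t=\dim\cS-\dim U.
\end{equation}

\subsection{The standard tiling}

For $s<t$ take the face of the box on which the coordinates $s$ and $t$ are free, those strictly between them are maximal, and the others are $0$. These faces form a tiling $T_0$. The sets $S(I)$ for $I\in T_0$ are $\emptyset$, the sets $\langle l\rangle$, and the sets
\begin{equation}
\langle k,l\rangle=\langle k\rangle\cup B_{s+1}\cup\cdots\cup B_{t-1}\cup\langle l\rangle,\qquad k\in B_s,\ l\in B_t,\ s<t.
\end{equation}
Let $\cS_0\subset\cS$ be the locus where no variable of $T_0$ vanishes.

\begin{proposition}\label{chart}
The map $x_{T_0}:\cS_0\to(\C^*)^d$ is a trivial principal $U$-bundle. In particular, inverting the variables of $T_0$ in $R(A)$ gives the ring of Laurent polynomials in these variables.
\end{proposition}

\begin{proof}
For $k<l$ in the same block put $y_{kl}=x_{\langle l\rangle\setminus\{k\}}$. We claim that
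\begin{equation}\label{triv}
(x_{T_0},y):\cS_0\to(\C^*)^d\times\C^{\dim U}
\end{equation}
is an isomorphism. We have $\kappa=x_\emptyset$, and we solve for the entries of $M$ by a sequence of invertible affine substitutions.

First we work in a single block, by induction on $l$. Put $D=\langle l\rangle\setminus\{l\}$, and suppose that the entries indexed by $D\cup\{\infty\}$ are known. Let $D'$ be whichever of $D$ and $D\cup\{\infty\}$ has even size, so that $\mathrm{Pf}(M_{D'})=\pm x_D/\kappa$ is invertible. By expansion along the row $l$, the Pfaffians on the sets $(D'\setminus\{k\})\cup\{l\}$, $k\in D'$, are up to sign the entries of the vector
\[
\mathrm{Pf}(M_{D'})\,M_{D'}^{-1}\,(m_{kl})_{k\in D'}.
\]
These Pfaffians are $\pm y_{kl}/\kappa$ for $k\neq\infty$, and $\pm x_{\langle l\rangle}/\kappa$ for $k=\infty$. This determines $m_{kl}$ for $k\in D'$. If $\infty\notin D'$, the remaining entry $m_{l\infty}$ is determined by $x_{\langle l\rangle}$, in which it occurs linearly with coefficient $\pm x_D$.

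Next we take the pairs $k<l$ in different blocks, in order of the size of $S=\langle k,l\rangle$. The entry $m_{kl}$ occurs linearly in $x_S$ with coefficient $\pm x_{S\setminus\{k,l\}}$, which is an earlier variable of $T_0$. Any other pair $k'<l'$ in $S$ either lies in one block or has $\langle k',l'\rangle\subsetneq S$. All other entries which occur in $x_S$ are therefore known, and the claim follows.

By \eqref{triv} the fibers of $x_{T_0}$ are affine spaces of dimension $\dim U$. The sets $\emptyset$ and $\langle l\rangle$ fill out a side in each direction, so $U$ acts freely on each fiber by Lemma \ref{free}. Every orbit is then open in its fiber, so each fiber is one orbit. The action map $U\times\{y=0\}\to\cS_0$ is a bijective morphism of smooth complex varieties, hence an isomorphism.
\end{proof}

A flip does not change the field generated by the variables of a tiling. It follows that for every $T$ the $d$ functions $x_T$ are algebraically independent and generate the fraction field of $R(A)$.

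\subsection{Exchange relations}

The polynomial $F_I$ in \eqref{exchange} does not involve $x_I$. It is linear in the variables $x_O$, of which there are at least three, and its coefficients are monomials with no common factor. Hence it is irreducible. At a trivalent vertex $x_I'$ is the variable produced by the flip. The next proposition says that $x_I'$ is regular at every interior vertex, even when no flip is possible.

\begin{proposition}\label{regular}
For every interior vertex $I$ of a tiling, $x_I'\in R(A)$.
\end{proposition}

\begin{proof}
Put $S=S(I)$ and $m=|S|$. As $x_I$ is prime, it is enough to show that the sum in \eqref{exchange} is zero in the function field of the hypersurface $x_I=0$.

Each edge of $T$ at $I$ adds an index to $S$ or removes one, and different edges use different indices. For such an index $k$ put $\sigma_k=1$ if it is added and $\sigma_k=-1$ if it is removed. Write $P_{S'}=\epsilon_{|S'|}x_{S'}$ for $S'\subset[N]$. These functions satisfy \eqref{wick} on all of $\cS$. For two of our indices $j<k$ set $q_{jk}=P_{Sjk}/(P_{Sj}P_{Sk})$. When $P_S=0$, equation \eqref{wick} reads $q_{jl}=q_{jk}+q_{kl}$. There are therefore elements $\rho_k$ of the function field with $q_{jk}=\rho_k-\rho_j$. From $\epsilon_{m-2}=\epsilon_{m+2}$ and $\epsilon_{m-1}\epsilon_m\epsilon_{m+1}=-\epsilon_{m+2}$ we get
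\begin{equation}\label{difference}
\frac{x_{Sjk}}{x_{Sj}x_{Sk}}=\epsilon_{m+2}\,\sigma_j\sigma_k\,(\rho_k-\rho_j),\qquad j<k.
\end{equation}

Going counterclockwise around $I$ we meet added indices $j_1<\cdots<j_p$ and then removed indices $k_1<\cdots<k_q$. Each rhombus has angle less than $\pi$ at $I$. This forces $p,q\geq1$, $k_1<j_p$ and $j_1<k_q$. By \eqref{difference}, the sum in \eqref{exchange} is $\epsilon_{m+2}$ times
\[
(\rho_{j_p}-\rho_{j_1})-(\rho_{j_p}-\rho_{k_1})+(\rho_{k_q}-\rho_{k_1})-(\rho_{k_q}-\rho_{j_1})=0.\qedhere
\]
\end{proof}

\subsection{The Jacobian of a tiling}

Let $\eta$ be the contraction of $\omega$ with the vector fields given by a basis of $\mathrm{Lie}(U)$. This is a $U$-invariant $d$-form of degree $2N$. Wherever $U$ acts freely, $\eta$ spans the top exterior power of the conormal space of the orbit. For a list $f=(f_1,\ldots,f_d)$ of invariants we may therefore write
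\begin{equation}
df_1\wedge\cdots\wedge df_d=\Jac(f)\,\eta.
\end{equation}
By Lemma \ref{free} the function $\Jac(f)$ is regular in codimension one, so it belongs to $R(A)$.

\begin{lemma}\label{local}
Suppose that $f_1,\ldots,f_d\in R(A)$ generate the fraction field, and let $q$ be a prime of $R(A)$ which does not divide $\Jac(f)$. Then $\mathfrak{p}=qR(A)\cap\C[f]$ has height one, and $R(A)_{(q)}=\C[f]_{\mathfrak{p}}$.
\end{lemma}

\begin{proof}
The map $f:\cS\to\C^d$ is a submersion at a general point of the hypersurface $q=0$. The image of this hypersurface has dimension at least $d-1$, so $\mathfrak{p}$ has height at most one. If $\mathfrak{p}$ were zero, $R(A)_{(q)}$ would contain the whole fraction field. Thus $R(A)_{(q)}$ dominates $\C[f]_{\mathfrak{p}}$, and both are discrete valuation rings of the same field. They are therefore equal.
\end{proof}

\begin{proposition}\label{jacobian}
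For every tiling $T$, the function $\Jac(x_T)$ is a non-zero scalar times the product of the interior variables. Moreover $x_I$ does not divide $x_I'$ for any interior vertex $I$.
\end{proposition}

\begin{proof}
Let $O$ be opposite to $I$ in some rhombus, and let $\mu=\partial F_I/\partial x_O$. This is a monomial in the neighbors of $I$. Suppose that $F_I=x_I^bg$ with $g\in R(A)$. Replace $x_O$ by $F_I$ in the list $x_T$ and compute the Jacobian in two ways. Since $x_I$ is on the list, we find
\[
\mu\,\Jac(x_T)=x_I^b\,\Jac(f),
\]
where $f$ is $x_T$ with $x_O$ replaced by $g$. Hence $x_I^b$ divides $\Jac(x_T)$.

By Proposition \ref{regular} we can take $b=1$, so the product of the interior variables divides $\Jac(x_T)$. The latter is non-zero by algebraic independence. It is homogeneous of degree $d-2N$, which is the number of interior vertices. This proves the first statement, and it also rules out $b=2$.
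\end{proof}

Let $x_{T,I}$ be the list $x_T$ with $x_I$ replaced by $x_I'$. Differentiating $x_Ix_I'=F_I$ gives
\begin{equation}\label{mutated}
\Jac(x_{T,I})=-\frac{x_I'}{x_I}\,\Jac(x_T),
\end{equation}
and by Proposition \ref{jacobian} this is not divisible by $x_I$.

\begin{proof}[Proof of Theorem \ref{ring}(1)]
Let $p\in\C[x_T]$ be irreducible and not associate to an interior variable. By algebraic independence, $p$ has a prime factor $q$ in $R(A)$ which is not associate to an interior variable. Proposition \ref{jacobian} and Lemma \ref{local} give $R(A)\subset\C[x_T]_{(p)}$. Intersecting over all such $p$, we get $R(A)\subset L_T$.

For an interior vertex $I$ we now have $R(A)\subset L_T\subset L_{T,I}[F_I^{-1}]$. Apply Lemma \ref{local} to $f=x_{T,I}$ and $q=x_I$, as \eqref{mutated} allows. The prime $\mathfrak{p}$ contains the irreducible polynomial $F_I$, so it is generated by $F_I$. No element of $R(A)$ has a pole along $F_I$, and so $R(A)\subset L_{T,I}$.

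Conversely, let $g$ lie in all of these rings and let $q$ be a prime of $R(A)$. If $q$ is not associate to an interior variable, then $L_T\subset R(A)_{(q)}$. If $q=x_I$ is interior, then $L_{T,I}\subset R(A)_{(q)}$, because $x_I$ does not divide $x_I'$. Thus $g$ lies in every $R(A)_{(q)}$, and hence in the factorial ring $R(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{chart} each invariant $x_I$ is a Laurent polynomial $G_I$ in $x_{T_0}$. The same proposition shows that $\cS^\circ$ is a trivial $U$-bundle over the spectrum of
\[
R'=R(A)\Big[\prod_Ix_I^{-1}\Big]=\C[x_{T_0}^{\pm1}]\Big[\prod_IG_I^{-1}\Big].
\]
Let $R''$ be the quotient of $\C[x_I^{\pm1}\mid I\in\Pi]$ by \eqref{cube}. Equation \eqref{boolean} gives a map $R''\to R'$.

We claim that $x_I=G_I(x_{T_0})$ holds in $R''$. If this is true at the vertices of one tiling, it is true after a flip, because both the $x_I$ and the $G_I$ satisfy \eqref{cube} and the old variable is a unit. Every $I$ can be reached from $T_0$ by flips, so the claim holds. In particular each $G_I(x_{T_0})$ is a unit of $R''$, and we obtain a map $R'\to R''$ inverse to the first one.

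The action of $(\C^*)^2$ on the even and odd parts of $\psi$ commutes with $U$. Passing to the quotient by this torus gives the statements about $X^\circ(A)$ and $X(A)$.
\end{proof}

\begin{example}\label{square}
For $A=(2,2)$ the only tiling is a $2\times2$ grid. Theorem \ref{ring}(1) shows that $R(A)$ is generated by the nine $x_{ij}$ and one invariant $x_{11}'$ of degree $2$, with the single relation
\[
x_{11}x_{11}'=x_{00}x_{12}x_{21}+x_{02}x_{10}x_{21}+x_{20}x_{01}x_{12}+x_{22}x_{01}x_{10}.
\]
\end{example}

\section{Interlacing patterns}\label{patterns}

In this section we degenerate $R(A)$ to an affine semigroup algebra, and we use the degeneration to finish the proof of Theorem \ref{ring}.

\subsection{The semigroup $Q(A)$}

A Gel'fand--Tsetlin pattern is a sequence of partitions $\emptyset=\lambda^0,\lambda^1,\ldots,\lambda^N$ with $\lambda^{i+1}_r\geq\lambda^i_r\geq\lambda^{i+1}_{r+1}$. It records the semistandard tableau which has $\alpha_{ri}=\lambda^i_r-\lambda^{i-1}_r$ entries $i$ in row $r$. We let $Q(A)$ be the set of pairs of a pattern and an integer $K\geq\lambda^N_1$ such that
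\begin{equation}\label{ballot}
\sum_{r\leq q}\alpha_{r,i+1}\leq\sum_{r<q}\alpha_{ri}\qquad\text{for all }q,\text{ whenever $i$ and $i+1$ lie in the same block.}
\end{equation}
This is the set of lattice points of a rational polyhedral cone. Hence $\C[Q(A)]$ is finitely generated and normal, and by Hochster's theorem \cite[Theorem 6.3.5]{BH} it is Cohen--Macaulay. We grade it by $K$.

\begin{proposition}\label{degeneration}
There are flat graded degenerations from $R(A)$ to an algebra $R_0(A)$, and from $R_0(A)$ to $\C[Q(A)]$. Each is the passage to an associated graded algebra.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{chart} also applies to a single block of size $N$. It shows that the invariants of the full unitriangular group are Laurent polynomials in $x_\emptyset,x_{[1]},\ldots,x_{[N]}$. These are distinct primes, and their degrees and weights are linearly independent, so the invariants form the polynomial ring on them. The degree $K$ part of $\C[\cS]$ is therefore the multiplicity-free $\mathrm{GL}(V)$-module $\bigoplus_{\lambda_1\leq K}V(\lambda)$, where $\lambda$ runs over partitions with at most $N$ parts.

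Filter $\C[\cS]$ by placing $V(\lambda)$ in filtration degree $\sum_r(N+1-r)\lambda_r$. The associated graded algebra is the same module with Cartan multiplication \cite{Po}, \cite[Section 15]{Gr}. We can realize it as
\[
\bigoplus_{\lambda_1\leq K}V(\lambda)\,\zeta^K\subset\C[z_{ri},\zeta].
\]
Here $(z_{ri})$ is an $N\times N$ matrix of variables, $\mathrm{GL}(V)$ acts on its columns, and $\bigoplus V(\lambda)$ is the algebra generated by its top-justified minors. The filtration splits equivariantly, so the associated graded algebra of $R(A)$ is
\[
R_0(A)=\bigoplus_{\lambda_1\leq K}V(\lambda)^U\zeta^K.
\]

Choose a term order in which every minor has its diagonal term as leading term. The leading monomials of $V(\lambda)$ are then the $\prod z_{ri}^{\alpha_{ri}}$ for semistandard tableaux of shape $\lambda$ \cite[Theorem 14.11]{MS}. If $i$ and $i+1$ lie in one block, a $U$-invariant is killed by $\sum_rz_{ri}\,\partial/\partial z_{r,i+1}$. The kernel of this derivation is generated by the variables outside column $i+1$ and the $2\times2$ minors in columns $i,i+1$. By the same theorem, transposed, its leading monomials are products of those variables and of monomials $z_{ri}z_{r',i+1}$ with $r<r'$. Such products satisfy \eqref{ballot}.

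Thus every leading exponent of $R_0(A)$ lies in $Q(A)$. The inequalities \eqref{ballot} say that the entries in each block form a Littlewood--Richardson tableau. By the Littlewood--Richardson rule, the number of tableaux of shape $\lambda$ which satisfy them is $\dim V(\lambda)^U$. It follows that the initial algebra of $R_0(A)$ is all of $\C[Q(A)]$. The Rees construction gives the two flat families, see \cite{CHV} for the second.
\end{proof}

\subsection{The Gorenstein and Koszul properties}

Finite generation, generation in degree $1$, and the Cohen--Macaulay and Koszul properties all pass from an associated graded algebra to the original graded algebra. We apply this to both steps of Proposition \ref{degeneration}.

\begin{proof}[Proof of Theorem \ref{ring}(2)]
We have seen that $R(A)$ is factorial, and Proposition \ref{degeneration} shows that it is finitely generated and Cohen--Macaulay. Its canonical module is the module of rational $d$-forms which are regular in codimension one. Consider the form
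\[
\Omega=\frac{1}{\Jac(x_T)}\bigwedge_{J\in T}dx_J,
\]
which has degree $2N$. It is unchanged if $x_T$ is replaced by one of the lists $x_{T,I}$. For each prime $q$, one of these lists has Jacobian prime to $q$, by Proposition \ref{jacobian} and \eqref{mutated}. Lemma \ref{local} then shows that $\Omega$ generates the top forms at $q$. The canonical module is therefore free on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}(3)]
Reordering the blocks conjugates $U$ inside $\mathrm{GL}(V)$, so it does not change the graded algebra $R(A)$. Suppose that $a_2=\cdots=a_n=1$. Then \eqref{ballot} says that each entry $i\leq a_1$ lies in row $i$, that is, $\lambda^i_r=\lambda^{i+1}_r$ for $r\leq i<a_1$. So $Q(A)$ is defined by order relations alone among $0$, $K$ and the entries of the pattern. Such a semigroup algebra is generated in degree $1$ and has a quadratic Gr\"obner basis \cite{Hi}, so it is Koszul. Hence $R(A)$ is Koszul and is generated by the $x_I$. By Theorem \ref{main}, the algebra which the $x_I$ generate is the bihomogeneous coordinate ring of $X(A)$.

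Now suppose that $a_s,a_t\geq2$ with $s<t$. Restriction of forms to $V_s\oplus V_t$ embeds $R(a_s,a_t)$ in $R(A)$. The tiling for $(a_s,a_t)$ has an interior vertex $I$, and $x_I'$ has weight zero for the other blocks. If $x_I'$ were a polynomial in the $x_J$, it would be a polynomial in those with $J$ supported on $\{s,t\}$. This is impossible, because these $x_J$ are algebraically independent and the polynomial $F_I$ does not involve $x_I$.
\end{proof}

\section{The wall inequalities}\label{walls}

We close by comparing the tropical cube recurrence with the theory of hives. A function $h:\Pi\to\R$ is a \emph{tropical solution} if it satisfies \eqref{cube} with products replaced by sums and sums by maxima. For $0<c<a_s$, the \emph{wall} $(s,c)$ is the set of $I\in\Pi$ with $I_s=c$. The wall inequality for two adjacent points $I,J$ of the wall is
\begin{equation}\label{wallineq}
h_I+h_J\geq\max\big(h_{I-\e_s}+h_{J+\e_s},\ h_{I+\e_s}+h_{J-\e_s}\big).
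\end{equation}
A \emph{cutcurve} is a path from $I^-=(a_1,\ldots,a_{s-1},c,0,\ldots,0)$ to $I^+=(0,\ldots,0,c,a_{s+1},\ldots,a_n)$ with steps $-\e_t$ for $t<s$ and $\e_t$ for $t>s$. Every edge of the wall lies on a cutcurve. Henriques and Speyer \cite[Proposition 6.1]{HS} show that a tropical solution which satisfies \eqref{wallineq} along one cutcurve satisfies it on the whole wall.

\subsection{A character of $U$}

Goncharov and Shen \cite{GS} obtain the hive inequalities by tropicalizing additive characters of unipotent elements attached to a configuration of flags. Theorem \ref{main} lets us do the same here.

Let $\psi\in\cS^\circ$, fix $s$, and write $b_1,\ldots,b_{a_s}$ for our basis of $V_s$ and $E_\bullet$ for its flag. Define two forms on $V_s$ by
\[
\varphi^-(\xi)=\psi(v_{B_1\cup\cdots\cup B_{s-1}}\wedge\xi),\qquad\varphi^+(\xi)=\psi(\xi\wedge v_{B_{s+1}\cup\cdots\cup B_n}).
\]
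The degree $j-1$ part of $\varphi^\pm$ is non-zero on $E_{j-1}$. Its restriction to $E_j$ therefore has a one-dimensional kernel, spanned by a unique vector $g_j^\pm\in b_j+E_{j-1}$. In this way the spinor splits the flag twice. Let $u_s\in U_s$ be the element with $u_sg_j^-=g_j^+$ for all $j$. The matrix entry in position $(c,c+1)$ is a homomorphism $\chi_c:U_s\to\C$, so $W_{s,c}=\chi_c(u_s)$ is a function on $\cS^\circ/U=Y^\circ(A)$.

\begin{theorem}\label{potential}
For every cutcurve $\gamma$ of the wall $(s,c)$,
\begin{equation}\label{W}
W_{s,c}=\sum_{\{I,J\}\text{ an edge of }\gamma}\frac{x_{I-\e_s}x_{J+\e_s}+x_{I+\e_s}x_{J-\e_s}}{x_Ix_J}.
\end{equation}
A tropical solution satisfies the inequalities of this wall if and only if the tropicalization of $W_{s,c}$ is at most $0$ on it.
\end{theorem}

\begin{proof}
Let $k$ and $k+1$ be the elements of $B_s$ in positions $c$ and $c+1$. For $I$ in the wall let $y_I$ be the coordinate obtained from $x_I$ by replacing the index $k$ with $k+1$, and put $r_I=y_I/x_I$. The equation $\varphi^\pm(b_1\wedge\cdots\wedge b_{c-1}\wedge g^\pm_{c+1})=0$ shows that the coefficient of $b_c$ in $g^\pm_{c+1}$ is $-r_{I^\pm}$. Hence $W_{s,c}=r_{I^-}-r_{I^+}$.

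Let $J=I+\e_t$ also lie in the wall, with $S(J)=S(I)\cup\{l\}$. Apply \eqref{boolean} to the set $S(I)\setminus\{k\}$ and the indices $k,k+1,l$ in increasing order. The result is
\[
x_{I-\e_s}x_{J+\e_s}+x_{I+\e_s}x_{J-\e_s}=\begin{cases}y_Ix_J-y_Jx_I&\text{if }t>s,\\ y_Jx_I-y_Ix_J&\text{if }t<s.\end{cases}
\]
Each step of $\gamma$ therefore lowers $r$ by the corresponding term of \eqref{W}, and the sum telescopes.

Let $h$ be a tropical solution, and set $x_I=\tau^{h_I}$ on $T_0$ for a large real number $\tau$. Flips extend this to a positive point of $Y^\circ(A)$ with $\log x_I/\log\tau\to h_I$ for all $I$ as $\tau\to\infty$. The tropicalization of $W_{s,c}$ at $h$ is the limit of $\log W_{s,c}/\log\tau$. By \eqref{W}, this limit is the maximum along $\gamma$ of the right side of \eqref{wallineq} minus the left side. This holds for every $\gamma$, which proves the last statement.
\end{proof}

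The inequalities propagate, then, because $W_{s,c}$ is defined without reference to a cutcurve.

\subsection{Symmetric solutions}

Theorem \ref{main} passes from $\{0,1\}^N$ to $\Pi$ by taking a quotient by $U$. Tropically the same passage is made by taking fixed points of the Weyl group of $\prod\mathrm{GL}(V_s)$, which is the Young subgroup preserving the blocks. The functions on subsets of $[N]$ fixed by this group are those of the form
\[
\tilde h(S)=h(|S\cap B_1|,\ldots,|S\cap B_n|),\qquad h:\Pi\to\R.
\]

\begin{theorem}\label{symmetric}
The function $\tilde h$ is a tropical solution on $\{0,1\}^N$ if and only if $h$ is a tropical solution on $\Pi$ which satisfies all of the wall inequalities.
\end{theorem}

\begin{proof}
Consider the tropical form of \eqref{boolean} for $\tilde h$, and let $I\in\Pi$ record the sizes $|S\cap B_s|$. If $j,k,l$ lie in three different blocks, it is the tropical form of \eqref{cube} for $h$.

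If two of them lie in $B_s$ and the third in $B_t$ with $t \neq s$, one term of the maximum equals the left side. The equation then says that the other two terms are no larger. This is \eqref{wallineq} for the edge $\{I+\e_s,I+\e_s+\e_t\}$, and every wall inequality arises in this way.

If all three lie in $B_s$, the equation says that $h_{I+\e_s}+h_{I+2\e_s}\geq h_I+h_{I+3\e_s}$. To deduce this from the wall inequalities, choose $J=I\pm\e_t$ in $\Pi$ with $t\neq s$, and add
\[
h_{I+\e_s}+h_{J+\e_s}\geq h_I+h_{J+2\e_s},\qquad h_{I+2\e_s}+h_{J+2\e_s}\geq h_{I+3\e_s}+h_{J+\e_s}.\qedhere
\]
\end{proof}

\begin{remark}
Hives with given boundary values are finite in number, and they count Littlewood--Richardson coefficients. We do not prove an analogous counting theorem, and the literal analogue is false. In the setting of Example \ref{square} the wall inequalities bound $h_{11}$ only from below, so every choice of integer boundary values has infinitely many integer fillings.
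\end{remark}

\begin{thebibliography}{HJLTW}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CS]{CS} G. Carroll and D. Speyer, \emph{The cube recurrence}, Electron. J. Combin. 11 (2004), R73.

\bibitem[Ch]{Ch} C. Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem[CHV]{CHV} A. Conca, J. Herzog and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem[DW]{DW} A. Dress and W. Wenzel, \emph{A simple proof of an identity concerning Pfaffians of skew symmetric matrices}, Adv. Math. 112 (1995), 120--134.

\bibitem[Fei1]{Fei1} J. Fei, \emph{Symmetric branching via Laurent phenomenon algebras}, arXiv:2609.32425.

\bibitem[Fei2]{Fei2} J. Fei, \emph{Three-point conformal blocks in type $A$ via theta bases and Laurent phenomenon algebras}, arXiv:2612.05264.

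\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{The Laurent phenomenon}, Adv. in Appl. Math. 28 (2002), 119--144.

\bibitem[GS]{GS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015), 487--633.

\bibitem[Gr]{Gr} F. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HS]{HS} A. Henriques and D. Speyer, \emph{The multidimensional cube recurrence}, Adv. Math. 223 (2010), 1107--1136; arXiv:0708.2478.

\bibitem[Hi]{Hi} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987), 93--109.

\bibitem[HJLTW]{HJLTW} R. Howe, S. Jackson, S. T. Lee, E.-C. Tan and J. Willenbring, \emph{Toric degeneration of branching algebras}, Adv. Math. 220 (2009), 1809--1841.

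\bibitem[KTW]{KTW} A. Knutson, T. Tao and C. Woodward, \emph{A positive proof of the Littlewood--Richardson rule using the octahedron recurrence}, Electron. J. Combin. 11 (2004), R61.

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Laurent phenomenon algebras}, Camb. J. Math. 4 (2016), 121--162.

\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.

\bibitem[Po]{Po} V. L. Popov, \emph{Contractions of actions of reductive algebraic groups}, Mat. Sb. 130 (1986), 310--334.

\bibitem[VP]{VP} E. B. Vinberg and V. L. Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR Izv. 6 (1972), 743--758.

\end{thebibliography}

\end{document}
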